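# Competition Complexity in Multiple-Selection Prophet Inequalities: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision-maker sees $m$ i.i.d. nonnegative values and keeps the first $k$ that reach a fixed threshold, while a prophet keeps the best $k$ out of $n$. Cruz-Ossa, Perez-Salazar and Verdugo showed that the optimal worst-case ratio between their rewards is $\mathbf E[\min\{k,\mathrm{Binom}(m,k/n)\}]/k$, and deduced the exact competition complexity of single-threshold algorithms. Their proof solves an infinite-dimensional linear program. We give a one-page proof of the formula for all $m,n\ge k$. It uses one derivative identity and one ratio of binomial sums whose monotonicity can be read from its exponents. We also give short proofs of the Poisson characterization of the competition complexity and of its explicit bounds.

## 1 Introduction

Since Bulow and Klemperer [4], a standard way to evaluate a simple mechanism has been to count the extra participants it needs in order to match a stronger benchmark. This is its *competition complexity*. Brustle et al. [2] brought the notion to prophet inequalities, where an online decision-maker receives a longer sequence of values than the offline prophet it is compared with.

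In the multiple-selection i.i.d. problem, each side keeps up to $k$ values. The simplest online algorithms use one threshold throughout, which corresponds to selling $k$ units at a fixed price. Cruz-Ossa, Perez-Salazar and Verdugo [5] determined the exact guarantee of this class for every pair of sequence lengths. Their answer is a short formula, but its proof requires a linear program over generalized functions, a dual program, and a long feasibility analysis. It is natural to ask whether the formula has an equally short explanation.

**Our contribution.** We reprove the main result of [5] in full generality, without linear programming. The difficult direction is to show that no threshold beats the formula on a suitable instance. We split the expected number of selections according to whether more than $k$ values reach the threshold. This split expresses the relevant derivative through a quotient with only nonnegative powers in the numerator and only nonpositive powers in the denominator, which locates the optimum at once. The three theorems below are those of [5]. The simplification is in the proofs, which use no result from that paper.

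### 1.1 Problem Formulation

Fix integers $m,n\ge k\ge1$, and let $\mathcal F$ be the set of continuous distributions on $[0,\infty)$. For $F\in\mathcal F$, let $\mathrm{OPT}_{n,k}(F)$ be the expected sum of the $k$ largest among $n$ independent samples from $F$.

Let $X\sim F$. Given a quantile $q\in(0,1]$, choose $T_q\geq 0$ with $\mathbf P[X\ge T_q]=q$. The single-threshold algorithm scans $m$ independent samples and accepts those that are at least $T_q$, until it has accepted $k$. Its expected reward is $\mathrm{ALG}_{m,k}(F,q)$. The quantile $q=0$ earns nothing and can be ignored. The *$(m,n,k)$-competitive ratio* is
$$
\gamma_{m,n,k}=\inf_{F\in\mathcal F}\ \sup_{q\in(0,1]}\frac{\mathrm{ALG}_{m,k}(F,q)}{\mathrm{OPT}_{n,k}(F)}.
$$
As in [5], the ratio is taken to be one when $F$ has infinite mean. The formula to be proved is at most one, so we may assume that the mean is finite.

For $\varepsilon\in(0,1)$, let
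$$
\beta_{k,n}(\varepsilon)=\inf\{m/n:\ m\ge k,\ \gamma_{m,n,k}\ge1-\varepsilon\}.
$$
The *$(1-\varepsilon,k)$-competition complexity* is $\beta_k(\varepsilon)=\limsup_{n\to\infty}\beta_{k,n}(\varepsilon)$.

### 1.2 Technical Overview of Our Results

Let $Q(q)$ be the expected number of values accepted at quantile $q$. Section 2 records three elementary facts (Proposition 1). Two of them already show that the quantile $k/n$ guarantees $Q(k/n)/k$.

In Section 3 we prove that this guarantee is optimal (Theorem 1). The hard instance is a constant $c$ plus a heavy-tailed variable of mean one. The prophet earns almost $kc+n$, and the quantile $q$ earns at most $Q(q)(c+1/q)$. It remains to choose $c$ so that this expression peaks at $q=k/n$ (Lemma 1).

This last step is the main difficulty in [5, Section 3.1]. There, $m=k$ and $m=k+1$ are treated separately. The remaining case uses incomplete beta integrals, the critical points of a further auxiliary function, repeated integration by parts, and a geometric series estimate. Here all of this is replaced by identity (3), which holds for every $m\geq k$. Since our instance is an explicit continuous distribution, we also need neither Dirac masses nor smoothing.

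Section 4 derives the competition complexity (Theorem 2) and its bounds (Theorem 3).

### 1.3 Related Work

Competition complexity for single-selection prophet inequalities is studied in [2, 3]. The closest work to ours is [5], from which we take the statements, the shape of the hard instance, and the plan of locating its best quantile through a monotone ratio. Our function $\rho$ is the reciprocal of their function $R$.

The case $m=n$ has a longer history. Yan [12] obtained the guarantee $1-e^{-k}k^k/k!$ through the ex-ante relaxation, and our lower bound is that standard argument. Dütting, Fischer and Klimm [6] proved that the binomial formula is tight in a revenue version of the problem. Jiang, Ma and Zhang [7] obtained tightness for every finite $n$ by linear programming, as did Perez-Salazar, Singh and Toriello [10] for $k=1$. Arnosti and Ma [1] proved asymptotic tightness by optimizing the acceptance rate on an instance with a constant value and a rare large one. Lemma 1 is a binomial counterpart of that step, and their constant $W_k$ is the limit of our $n/c$ when $m=n\to\infty$. Molina et al. [9] adapted their instance to a prophet with a different number of selections.

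Both of our tools are classical. The derivative identity is a case of the Margulis–Russo formula [11], and the comparison of powers is the usual monotone likelihood ratio argument [8]. We prove what we need of each.

## 2 A Quantile Formulation

With $m$ and $k$ fixed, write $Y\sim\mathrm{Binom}(m,q)$ and
$$
Q(q)=\mathbf E[\min\{k,Y\}],\qquad \mu(q)=\mathbf E[X\mid X\ge T_q].
$$

**Proposition 1.** *For every $F\in\mathcal F$ with finite mean and every $q\in(0,1]$:*

*(a) $\mathrm{ALG}_{m,k}(F,q)=Q(q)\,\mu(q)$.*

*(b) $\mathrm{OPT}_{n,k}(F)\le k\,\mu(k/n)$.*

*(c) $q\,Q'(q)=\mathbf E[Y\mathbf 1_{\{Y\le k\}}]$.*

*Proof.* For (a), condition on which of the $m$ values reach $T_q$. Their number is distributed as $Y$. The algorithm accepts $\min\{k,Y\}$ of them, each with conditional mean $\mu(q)$.

For (b), let $T=T_{k/n}$. Every value $x$ is at most $T+(x-T)_+$, so
$$
\mathrm{OPT}_{n,k}(F)\le kT+n\,\mathbf E[(X-T)_+]=kT+k\big(\mu(k/n)-T\big)=k\,\mu(k/n).
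$$

For (c), give each of the $m$ trials defining $Y$ its own success probability $q_i$. Then $\mathbf E[\min\{k,Y\}]$ is affine in $q_i$, and its slope is the probability that fewer than $k$ of the other trials succeed. When all the probabilities equal $q$, this slope multiplied by $q$ is $\mathbf P[\text{trial } i\text{ succeeds and }Y\le k]$. Summing over $i$ gives (c) by the chain rule. ∎

## 3 Computing the Competitive Ratio Directly

**Theorem 1.** *For all integers $m,n\ge k\ge1$,*
$$
\gamma_{m,n,k}=\frac{Q(k/n)}{k}=1-\frac1k\sum_{j=0}^{k-1}(k-j)\binom mj\Big(\frac kn\Big)^j\Big(1-\frac kn\Big)^{m-j}.
\tag{1}
$$
*The quantile $k/n$ guarantees this ratio for every $F\in\mathcal F$.*

The upper bound uses the following lemma, which we prove in Section 3.1.

**Lemma 1.** *For every $p\in(0,1)$ there is $c\ge0$ such that $\phi(q)=Q(q)(c+1/q)$ attains its maximum over $(0,1]$ at $q=p$.*

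*Proof of Theorem 1.* The second equality in (1) follows from $\min\{k,Y\}=k-(k-Y)_+$. Put $p=k/n$. Proposition 1(a) and (b) give
$$
\mathrm{ALG}_{m,k}(F,p)=Q(p)\,\mu(p)\ge\frac{Q(p)}k\,\mathrm{OPT}_{n,k}(F),
$$
which proves the lower bound and the last assertion.

We turn to the upper bound. If $n=k$, then $Q(p)/k=1$, and the uniform distribution on $[1,1+s]$ gives $\gamma_{m,n,k}\le1+s$ for every $s>0$. So assume $n>k$, and take $c$ from Lemma 1. For $0<s<1/n$, let $F\in\mathcal F$ be the distribution of
$$
X=c+Z,\qquad Z=sU^{s-1},\qquad U\text{ uniform on }(0,1).
$$
Since $Z\ge0$ and $\mathbf E[Z]=1$, the conditional mean of $Z$ on any event of probability $q$ is at most $1/q$. Thus $\mu(q)\le c+1/q$, and for every $q\in(0,1]$,
$$
\mathrm{ALG}_{m,k}(F,q)\le\phi(q)\le\phi(p)=\frac{Q(p)}k\,(kc+n).
$$
The prophet collects at least $kc$ plus the largest of $n$ copies of $Z$. That copy corresponds to the smallest of $n$ uniform variables, whose density is $n(1-u)^{n-1}\ge n(1-nu)$. Therefore
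$$
\mathrm{OPT}_{n,k}(F)\ge kc+n\int_0^1 su^{s-1}(1-nu)\,du\ge kc+n-n^2s.
$$
Dividing the two bounds and letting $s\downarrow0$ yields $\gamma_{m,n,k}\le Q(p)/k$. ∎

### 3.1 Proof of Lemma 1

For $q\in(0,1)$, split $Q=L+H$, where
$$
L(q)=\mathbf E[Y\mathbf 1_{\{Y\le k\}}]>0,\qquad H(q)=k\,\mathbf P[Y>k]\ge0,
$$
and put $\rho(q)=H(q)/(qL(q))$. Proposition 1(c) says that $Q'=L/q$. Hence, for any $c$,
$$
\phi'(q)=\frac Lq\Big(c+\frac1q\Big)-\frac{L+H}{q^2}=\frac{L(q)}q\,\big(c-\rho(q)\big).
\tag{2}
$$
Let $t=q/(1-q)$, which increases with $q$. Since $\mathbf P[Y=j]=(1-q)^m\binom mj t^j$ and $1/q=(1+t)/t$, we have
$$
\rho(q)=\frac{k\,(1+t)\sum_{j=k+1}^{m}\binom mj\,t^{\,j-k-1}}{\sum_{j=1}^{k}j\binom mj\,t^{\,j-k}},
\tag{3}
$$
where an empty sum is zero. The numerator has only nonnegative powers of $t$, the denominator has only nonpositive powers, and all coefficients are nonnegative. So $\rho$ is nondecreasing.

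Choose $c=\rho(p)\geq 0$. By (2), $\phi'\ge0$ on $(0,p)$ and $\phi'\le0$ on $(p,1)$. As $\phi$ is continuous on $(0,1]$, its maximum is attained at $p$. ∎

## 4 Competition Complexity Characterization and Bounds

Let $P_k(\lambda)=\mathbf E[\min\{k,\mathrm{Poisson}(\lambda)\}]$. This function increases continuously and strictly from $0$ to $k$ as $\lambda$ goes from $0$ to $\infty$, because $P_k'(\lambda)=\mathbf P[\mathrm{Poisson}(\lambda)<k]>0$.

**Theorem 2.** *For every $k\ge1$ and $\varepsilon\in(0,1)$, the sequence $\beta_{k,n}(\varepsilon)$ converges as $n\to\infty$. Its limit $\beta_k(\varepsilon)$ is the unique $\beta>0$ with*
$$
\mathbf E[\min\{k,\mathrm{Poisson}(\beta k)\}]=(1-\varepsilon)k.
$$

*Proof.* Let $\beta$ be this solution and fix $b>0$. Taking the Poisson limit in each of the $k$ terms of (1) gives
$$
\gamma_{\lfloor bn\rfloor,n,k}\longrightarrow P_k(bk)/k.
$$
If $b>\beta$, the limit exceeds $1-\varepsilon$, so $\beta_{k,n}(\varepsilon)\le b$ for all large $n$. If $b<\beta$, the limit is below $1-\varepsilon$. By Theorem 1, $\gamma_{m,n,k}$ is nondecreasing in $m$, so for large $n$ no $m\le bn$ reaches $1-\varepsilon$. Thus $\beta_{k,n}(\varepsilon)\ge b$ for all large $n$. Letting $b\to\beta$ from each side completes the proof. ∎

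The explicit estimates now follow from the Chernoff bound for a Poisson variable.

**Theorem 3.** *Let $\varepsilon\in(0,1)$ and $\Lambda=\ln(1/\varepsilon)$. Then $\beta_1(\varepsilon)=\Lambda$, and for $k>1$,*
$$
\frac\Lambda k\le\beta_k(\varepsilon)\le\frac{k-1+\Lambda+\sqrt{\Lambda^2+2(k-1)\Lambda}}{k}.
$$

*Proof.* Put $a=k-1$ and $\lambda=k\beta_k(\varepsilon)$, and let $N\sim\mathrm{Poisson}(\lambda)$. By Theorem 2, $\varepsilon=\mathbf E[(1-N/k)_+]$, so
$$
e^{-\lambda}\le\varepsilon\le\mathbf P[N\le a].
$$
The first inequality gives the lower bound. When $k=1$ the two extremes coincide, so $\lambda=\Lambda$.

The upper bound is immediate if $\lambda\le a$. Otherwise, set $\theta=1-a/\lambda>0$. Markov's inequality and $1-e^{-\theta}\ge\theta-\theta^2/2$ give
$$
\varepsilon\le e^{\theta a}\,\mathbf E[e^{-\theta N}]=\exp\big(\theta a-\lambda(1-e^{-\theta})\big)\le\exp\Big(-\frac{(\lambda-a)^2}{2\lambda}\Big).
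$$
Hence $(\lambda-a)^2\le2\lambda\Lambda$, and solving this quadratic inequality yields $\lambda\le a+\Lambda+\sqrt{\Lambda^2+2a\Lambda}$. ∎

## 5 Final Remarks

The proof also covers distributions with atoms. Break ties at the threshold independently at random, so that each value qualifies with probability exactly $q$, and let $\mu(q)$ be the mean of a qualifying value. Proposition 1 then holds with the same proof, and the hard instances remain available.

Lemma 1 places the maximum at an arbitrary point $p$, so the prophet need not have the same capacity as the algorithm. If the prophet keeps the best $\ell$ of $n$ values, the same argument with $p=\ell/n$ gives the exact ratio
$$
\frac{\mathbf E[\min\{k,\mathrm{Binom}(m,\ell/n)\}]}{\ell}
$$
for all $m\ge k$ and $n\ge\ell$. For $m=n$, asymptotically tight bounds for this benchmark appear in [9].

Our argument depends on the reward being a function of one quantile. It does not address the competition complexity of the optimal multi-threshold algorithm, a question raised in [5].
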